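\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Accumulation points of fractional indices]
{Accumulation points of the fractional indices of log Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FS}{\operatorname{FS}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\lc}{\mathrm{lc}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sP}{\mathcal{P}}
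\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\dd}{\mathfrak{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{nott}{Notation and terminology}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
The fractional index of a Fano variety $X$ is the largest $r$ such that
$-K_X$ is numerically $r$ times a Cartier divisor. We determine the iterated
accumulation points of the fractional indices of log canonical Fano varieties
in every dimension $n$. The positive $k$-th accumulation points are exactly
the indices of log canonical Fano pairs of dimension $n-k-1$ with standard
coefficients. We also prove a log-terminal version. In both cases the set of
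fractional indices has order type $\omega^n$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro_section}

This article concerns the limiting behavior of a numerical invariant of
singular Fano varieties. We work over $\C$. An \emph{lc Fano variety} is a
normal projective variety $X$ with log canonical singularities and with $-K_X$
ample. It is a \emph{log Fano variety} if its singularities are log-terminal.
Its \emph{fractional index} is
\[
r(X):=\max\{r\in\Q_{>0}\mid -K_X\equiv rH\text{ with $H$ Cartier}\}.
\]
Let $\FS_n$ (resp.\ $\FS_n^{\lc}$) be the set of fractional indices of log Fano
(resp.\ lc Fano) varieties of dimension $n$. For $S\subset\R$, we write
$\Acc(S)$ for the set of accumulation points of $S$, and $\Acc^k$ for the $k$-th
iterate of this operation. The following results are known.

\begin{fact}\label{fa}
\begin{enumerate}
\item\label{fa1}
\cite{A88} We have $\Acc(\FS_2)=\{0\}\cup\{1/a\mid a\in\Z_{>0}\}$.
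\item\label{fa2}
\cite{A91} For $n\geq 2$, the elements of $\FS_n$ larger than $n-2$ are the
numbers $s+n-2$ with $s\in\FS_2$.
\item\label{fa3}
\cite[Corollary 1.10]{HMX} There is no strictly increasing infinite sequence
in $\FS_n^{\lc}$.
\item\label{fa4}
\cite{HL, Li} For $1\leq k<n$, every positive element of
$\Acc^k(\FS_n^{\lc})$ is a threshold attached to a generalized pair of
dimension at most $n-k$, and is at most $n-k+1$. $($These papers treat, more
generally, pseudo-effective thresholds.$)$
\end{enumerate}
\end{fact}

Hacon, McKernan and Xu also identified the accumulation points of log canonical
thresholds \cite[Theorem 1.11]{HMX}. The analogous problem for fractional
indices is to extend Alexeev's theorem \eqref{fa1} to every dimension. We solve
it for lc Fano varieties, together with its iterated version.

A \emph{Fano triplet of index $r>0$} is a triplet $(X,B,H)$, where $(X,B)$ is a
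projective lc pair, $H$ is an ample Cartier divisor and $-(K_X+B)\equiv rH$. We
do not require $H$ to be primitive. For $d\geq 1$, let $\sS_d$ be the set of
indices of $d$-dimensional Fano triplets such that $B$ has standard
coefficients. We put $\sS_0:=\{1/a\mid a\in\Z_{>0}\}$ and $\sS_{-1}:=\emptyset$.

\begin{thm}[{=Theorem \ref{mainthm1}}]\label{intro_thm1}
For $n\geq 2$ and $1\leq k\leq n$, we have
\[
\Acc^k(\FS_n^{\lc})=\{0\}\cup\sS_{n-k-1}.
\]
\end{thm}

Thus the dimension drops by two at the first step, and by one at each later
step. For log Fano varieties the answer involves compactifications of affine
varieties. For $d\geq 1$, let $\sA_d$ be the set of indices of $d$-dimensional
Fano triplets $(F,E,H)$ such that $E$ is reduced, $E$ is the support of an
effective $\Q$-divisor $\Q$-linearly equivalent to $H$, and $F\setminus E$ is
log-terminal. We put $\sA_0:=\emptyset$.

\begin{thm}[{see Theorem \ref{mainthm2}}]\label{intro_thm2}
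Let $n\geq 2$. For $2\leq k\leq n$, we have
\[
\Acc^k(\FS_n)=\{0\}\cup\sA_{n-k}.
\]
For $k=1$, we have
$\{s/e\mid s\in\Acc(\FS_n),\ e\in\Z_{>0}\}=\{0\}\cup\sA_{n-1}$.
\end{thm}

\begin{remark}\label{intro_rmk}
\begin{enumerate}
\item
It follows that $\FS_n$ and $\FS_n^{\lc}$, ordered by $>$, have order type
$\omega^n$. Moreover, their largest $k$-th accumulation point is $n-k$, one less
than the bound in Fact \ref{fa} \eqref{fa4}. See Section \ref{str_section}.
\item
We do not know whether $\Acc(\FS_n)$ is closed under division by positive
integers for every $n$. This is the reason for the division by $e$ in the case
$k=1$ of Theorem \ref{intro_thm2}.
\item
We do not use Fact \ref{fa}. In particular, we obtain another proof of
\eqref{fa3}.
\end{enumerate}
\end{remark}

The proof compares three objects.
\begin{itemize}
\item
A sequence of Fano varieties $X_i$ whose indices are distinct and converge to
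$r>0$.
\item
The normalized fibers $F_i$ of suitable rational fibrations on $X_i$, with the
boundaries $\Lambda_i$ given by adjunction.
\item
A Fano triplet $(F,E,H)$ of index $r$ with a nonzero reduced boundary $E$.
\end{itemize}
The degrees of the $X_i$ tend to infinity. This forces a gap between the
successive minima of Ambro and Ito \cite{AI}, and the gap gives a fibration
whose fibers have bounded degree. The main point is that every nonzero
coefficient of $\Lambda_i$ tends to $1$. Rounding up $\Lambda_i$ then gives
$(F,E,H)$. In the opposite direction, we obtain varieties $X_i$ as explicit
birational models of $F\times\pr^1$, after replacing $F$ by a finite cover.

The gap argument is due to Ein, K\"uchle and Lazarsfeld \cite{EKL}. Its use for
producing fibrations goes back to Nakamaye \cite{N03} and to Hwang and Keum
\cite{HK}. Covering families of non-klt centers of small degree on Fano
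varieties of large volume were studied by McKernan \cite{Mc}.

Section \ref{prelim_section} contains the construction of the fibration and a
multiplicity estimate. In Section \ref{triplet_section} we relate the three
objects above. The main theorems are proved in Section \ref{main_section}, and
their consequences are collected in Section \ref{str_section}.

\begin{nott}
We follow \cite{KM} for singularities of pairs. Boundaries have rational
coefficients. The \emph{standard} coefficients are $1$ and the numbers $1-1/m$
with $m\in\Z_{>0}$. A point is \emph{very general} if it lies outside a suitable
countable union of proper closed subsets. We often denote the pullback of a
polarization $H$ again by $H$. The exceptional locus of a log resolution is
assumed to be a divisor.
\end{nott}

\section{Preliminaries}\label{prelim_section}

\subsection{Successive minima}

Let $X$ be a normal projective variety of dimension $n$ and let $H$ be an ample
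Cartier divisor. Fix a countable algebraically closed subfield
$\Bbbk\subset\C$ over which both are defined. We call a closed point
\emph{generic} if it lies on no proper subvariety defined over $\Bbbk$. The group
$\operatorname{Aut}(\C/\Bbbk)$ permutes the generic points transitively.

\begin{definition}[{\cite[\S 2]{AI}}]
Let $x$ be a generic point and $t\geq 0$. Let $\bB_x(t)$ be the common zero locus
of all sections $\sigma\in H^0(X,mH)$, $m\geq 1$, with $\ord_x\sigma>mt$. The
\emph{successive minima} $\epsilon_1\geq\dots\geq\epsilon_n$ of $H$ are the
numbers characterized by
\[
\codim_x\bB_x(t)\geq j\quad\Longleftrightarrow\quad t<\epsilon_j.
\]
They do not depend on $x$.
\end{definition}

For each $t$, the sections of a single suitable degree $m$ already cut out
$\bB_x(t)$, since $X$ is Noetherian.

\begin{thm}[{\cite[Theorem 0.3]{AI}}]\label{AI_thm}
We have $(H^n)\leq n!\,\epsilon_1\cdots\epsilon_n$.
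\end{thm}

We also need the differentiation lemma of \cite[Proposition 2.3]{EKL} and
\cite{N05}. We recall its proof.

\begin{lemma}\label{diff_lem}
Let $x$ be a generic point and let $W$ be an irreducible component of
$\bB_x(s)$ through $x$. If $\sigma\in H^0(X,mH)$ satisfies $\ord_x\sigma\geq p$,
then $\ord_W\sigma\geq p-ms$.
\end{lemma}

\begin{proof}
The sections of order at least $p$ at $x$ form a vector space defined over
$\Bbbk(x)$. Hence we may assume that $\sigma$ is nonzero and defined over
$\Bbbk(x)$. We spread out $x$, $W$ and $\sigma$ over a nonsingular affine
$\Bbbk$-variety $T$ which is \'etale over $X$. This gives the graph
$\Gamma\subset X\times T$, a subvariety $\mathcal W\supset\Gamma$, and a section
$\tilde\sigma$ of the pullback of $mH$. The order of $\tilde\sigma$ is at least
$p$ along $\Gamma$, and is $q:=\ord_W\sigma$ along $\mathcal W$.

Since $\mathcal W$ contains $\Gamma$, it dominates $X$. By generic smoothness,
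$q$ can be computed on a general slice $\{y\}\times T$. Thus some differential
operator on $T$ of order at most $q$ sends $\tilde\sigma$ to a section which does
not vanish on $\mathcal W$. Restricting it to the original fiber, we get a
section of $mH$ which has order at least $p-q$ at $x$ and does not vanish on
$W$. Therefore $p-q\leq ms$.
\end{proof}

\subsection{Fibrations from gaps}

\begin{proposition}\label{gap_prop}
Let $1\leq c<n$ and $f:=n-c$. Assume that $\epsilon_{c+1}<s$ and
$4s<\epsilon_c$. Then there exist a projective resolution $g\colon Y\to X$, a
surjective morphism $\pi\colon Y\to Z$ with irreducible general fibers of
dimension $f$, and a positive integer $m$, such that a very general fiber $Y_z$
has the following properties.
\begin{enumerate}
\item\label{gap_prop1}
We have $(H^f\cdot Y_z)\leq n!\,2^cs^f$.
\item\label{gap_prop2}
There is a linear system $\dd_z\subset|mg^*H|$ such that $Y_z$ is an irreducible
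component of $\Bs\dd_z$, and every member of $\dd_z$ has multiplicity at least
$m\epsilon_c/4$ along $Y_z$.
\end{enumerate}
The same holds for any higher resolution.
\end{proposition}

\begin{proof}
\emph{Step 1.}
Set $t:=\epsilon_c/2$. For a generic point $x$ and $u\in[s,t+s]$, we have
$\dim_x\bB_x(u)=f$. Take an $f$-dimensional component $W$ of $\bB_x(s)$ through
$x$. It is also a component of $\bB_x(t+s)$.

A very general point $y\in W$ is generic in $X$, because $x\in W$. Moreover, $y$
lies on no other component of $\bB_x(t+s)$. Lemma \ref{diff_lem} gives
\[
\bB_y(s)\subset\bB_y(t)\subset\bB_x(t+s).
\]
Since $\dim_y\bB_y(s)=f$, the variety $W$ is the only component through $y$ of
$\bB_y(s)$, and also of $\bB_y(t)$.

By transitivity, for every generic point $x$ the sets $\bB_x(s)$ and $\bB_x(t)$
have a unique component through $x$, and it is the same for both. We denote it
by $W_x$. The argument above shows that $W_y=W_x$ for very general $y\in W_x$.

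By uniqueness, $W_x$ is defined over $\Bbbk(x)$. Hence $x\mapsto[W_x]$ defines a
rational map from $X$ to its Hilbert scheme. Let $Z$ be the closure of the image.
Generic points of $X$ are dense in a very general fiber, and a generic point $y$
with $W_y=W_x$ lies on $W_x$. Thus the closure of a very general fiber is one of
the varieties $W_x$. We resolve this map to get $g$ and $\pi$.

\emph{Step 2.}
Choose $m$ such that the sections of $mH$ of order greater than $mt$ at $x$ cut
out $\bB_x(t)$. By transitivity, one $m$ works for all generic $x$. These
sections define $\dd_z$. By Lemma \ref{diff_lem}, they have order at least
$m(t-s)\geq m\epsilon_c/4$ along $W_x$. This proves \eqref{gap_prop2}.

\emph{Step 3.}
We have $\codim_x\bB_x(\epsilon_j-s)\geq j$ for $j\leq c$. Hence we can choose,
successively, effective $\Q$-divisors $D_1,\dots,D_c\sim_\Q H$ which meet
properly at $x$ and satisfy $\mult_xD_j>\epsilon_j-s$. Lemma \ref{diff_lem}
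gives $\mult_{W_x}D_j\geq\epsilon_j-2s\geq\epsilon_j/2$.

We intersect $D_1,\dots,D_c$ in this order, discarding at each stage the
components which miss $x$. The result is an effective $f$-cycle of $H$-degree at
most $(H^n)$. By \cite[Corollary 12.4]{Ful}, it contains $W_x$ with coefficient
at least $\prod_{j\leq c}(\epsilon_j/2)$. By Theorem \ref{AI_thm},
\[
(H^f\cdot W_x)\prod_{j\leq c}\frac{\epsilon_j}{2}\leq(H^n)\leq
n!\,s^f\prod_{j\leq c}\epsilon_j.
\]
This proves \eqref{gap_prop1}.
\end{proof}

\subsection{On multiplicities of divisors}

\begin{lemma}\label{mult_lem}
Let $G$ be a nonsingular projective variety of dimension $f\geq 1$. Let $H$ be
the pullback of an ample Cartier divisor by a morphism $h$ from $G$ to a
projective variety. Assume that $0<(H^f)\leq v$ and $(K_G\cdot H^{f-1})\leq 0$.
Set
\[
C(f,v):=(f^2+f+1)^{f-1}v.
\]
Then $\mult_yD\leq C(f,v)$ for every effective $\Q$-divisor $D\equiv H$ and every
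point $y$ at which $h$ is quasi-finite.
\end{lemma}

\begin{proof}
The case $f=1$ is clear, so let $f\geq 2$. Let $U\subset G$ be the open set where
$h$ is quasi-finite, and set $a:=f^2+f+1$. Every subvariety $V$ meeting $U$
satisfies $(H^{\dim V}\cdot V)\geq 1$.

We use the Angehrn--Siu theorem in the form \cite[Theorem 5.9]{Kol}. It implies
that, for a nef and big Cartier divisor $N$, the system $|K_G+N|$ separates two
given points if $(N^{\dim V}\cdot V)>(f^2+f)^{\dim V}$ for every
positive-dimensional subvariety $V$ through one of them. Hence $|K_G+aH|$
separates any two points of $U$.

After blowing up outside $U$, the moving part $P$ of this system is free. It
satisfies $(P\cdot H^{f-1})\leq a(H^f)$. The numbers $(H^{f-j}\cdot P^j)$ form a
log-concave sequence by the Hodge index theorem, so that
$(H\cdot P^{f-1})\leq a^{f-1}v$.

For every curve through $y$, some member of $|P|$ passes through $y$ and does not
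contain the curve. Thus $\mu^*P-E_y$ is nef, where $\mu$ is the blowup of $y$ and
$E_y$ is its exceptional divisor. Intersecting $(\mu^*P-E_y)^{f-1}$ with the
effective divisor $\mu^*D-(\mult_yD)E_y$, we get
$\mult_yD\leq(H\cdot P^{f-1})$.
\end{proof}

\section{Fano triplets}\label{triplet_section}

\subsection{Definitions and first properties}

\begin{definition}
A Fano triplet $(F,E,H)$ is \emph{reduced} if $E$ is a nonzero reduced divisor.
Its \emph{interior} is then $F\setminus E$. A reduced triplet is
\begin{enumerate}
\item
\emph{affine} if $E=\Supp A$ for an effective $\Q$-divisor $A\sim_\Q H$;
\item
\emph{proportional} if $E\sim_\Q tH$ for some $t\in\Q_{>0}$.
\end{enumerate}
For $d\geq 1$, we consider the following sets of indices of $d$-dimensional Fano
triplets.
\begin{center}
\begin{tabular}{|c|l|}\hline
$\sR_d$ & reduced triplets\\ \hline
$\sP_d$ & proportional triplets\\ \hline
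$\sA_d$ & affine triplets with log-terminal interior\\ \hline
$\sP_d^{\lt}$ & proportional triplets with log-terminal interior\\ \hline
$\sS_d$ & triplets with standard coefficients\\ \hline
$\sS_d^{\lt}$ & klt triplets with standard coefficients\\ \hline
\end{tabular}
\end{center}
We put $\sR_0:=\emptyset$ and $\sS_0^{\lt}:=\sS_0$.
\end{definition}

Each of these sets is closed under division by positive integers, since $H$ may
be replaced by a multiple. We have $\sP_d^{\lt}\subset\sA_d\subset\sR_d$ and
$\sP_d\subset\sR_d$. A reduced triplet of dimension one is $\pr^1$ with one point.
Hence $\sP_1^{\lt}=\sP_1=\sA_1=\sR_1=\sS_0$.

\begin{lemma}\label{basic_lem}
Let $(X,B,H)$ be an $n$-dimensional Fano triplet of index $r$.
\begin{enumerate}
\item\label{basic_lem1}
We have $K_X+B\sim_\Q-rH$ and $r\leq n+1$.
\item\label{basic_lem2}
The last successive minimum of $H$ satisfies $\epsilon_n\leq 2n/r$.
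\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{basic_lem1}
By Kodaira vanishing for lc pairs \cite{F11}, we have $H^i(X,-jH)=0$ for $i>0$
and every integer $j<r$. In particular $H^1(X,\sO_X)=0$, so numerically trivial
line bundles are torsion. Moreover, the polynomial $\chi(X,-jH)$, of degree $n$,
vanishes at all integers $j$ with $0<j<r$. Thus $r\leq n+1$.

\eqref{basic_lem2}
Let $x$ be a generic point. A general complete intersection curve $\Gamma$
through $x$ lies in the nonsingular locus and satisfies
$(-K_X\cdot\Gamma)\geq r(H\cdot\Gamma)$. By \cite[Theorem 5]{MM}, there is a
rational curve $\gamma$ through $x$ with
\[
(H\cdot\gamma)\leq 2n\frac{(H\cdot\Gamma)}{(-K_X\cdot\Gamma)}\leq\frac{2n}{r}.
\]
If $t<\epsilon_n$, then $\gamma\not\subset\bB_x(t)$, and hence
$(H\cdot\gamma)>t$.
\end{proof}

\subsection{From triplets of large degree to fibers}

\begin{proposition}\label{fiber_prop}
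Let $(X_i,B_i,H_i)$ be a sequence of $n$-dimensional Fano triplets such that each
$B_i$ is reduced or zero. Assume that the indices $r_i$ are bounded away from
zero and that $(H_i^n)\to\infty$.

After passing to a subsequence, there exist an integer $1\leq f<n$, a number $v$,
numbers $\eta_i\to 0$, and $f$-dimensional subvarieties of $X_i$ not contained
in $B_i$, whose normalizations $F_i$ carry boundaries $\Lambda_i$ with the
following properties.
\begin{enumerate}
\item\label{fiber_prop1}
The triplet $(F_i,\Lambda_i,H_i|_{F_i})$ is a Fano triplet of index $r_i$, and
$(H_i^f\cdot F_i)\leq v$.
\item\label{fiber_prop2}
Every nonzero coefficient of $\Lambda_i$ is at least $1-\eta_i$.
\item\label{fiber_prop3}
Assume that $X_i\setminus B_i$ is log-terminal and that $B_i=\Supp A_i$ for an
effective $\Q$-Cartier $\Q$-divisor $A_i$, possibly zero. Then
$\Supp(A_i|_{F_i})\subset\Supp\Lambda_i$, and
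$(F_i,\Lambda_i-\delta A_i|_{F_i})$ is klt for all sufficiently small rational
$\delta>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{AI_thm}, the first minimum of $H_i$ tends to infinity. By Lemma
\ref{basic_lem}, the last one is bounded. After passing to a subsequence, there
are fixed $1\leq c<n$ and $s$ such that $\epsilon_c(H_i)\to\infty$ and
$\epsilon_{c+1}(H_i)<s$. Set
\[
f:=n-c,\qquad v:=n!\,2^cs^f,\qquad C:=C(f,v).
\]
Choose rational numbers $\lambda_i\geq 4c/\epsilon_c(H_i)$ tending to zero, and
set $\eta_i:=2C\lambda_i$. We may assume that $\epsilon_c(H_i)>4s$,
$\lambda_i<\min\{1,r_i\}$ and $\eta_i<1$. From now on we drop the index $i$.

Take $g\colon Y\to X$, $\pi\colon Y\to Z$ and $\dd_z$ as in Proposition
\ref{gap_prop}, with $g$ a log resolution of $(X,B)$. Write
\[
K_Y+\Lambda_Y=g^*(K_X+B),\qquad \Sigma:=g^{-1}_*B\cup\Exc(g).
\]
Let $Z^\circ\subset Z$ be a nonsingular dense open set over which $\pi$ is smooth
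and $\Sigma$ has relative simple normal crossings. Let
$Y^\circ\subset\pi^{-1}(Z^\circ)$ be the open set where
$(g,\pi)\colon Y\to X\times Z$ is quasi-finite.

\begin{claim}\label{mult_claim}
Let $z\in Z^\circ$ and $y\in Y_z\cap Y^\circ$. Every effective $\Q$-divisor on
$Y_z$ numerically equivalent to $H$ has multiplicity at most $C$ at $y$.
\end{claim}

\begin{proof}[Proof of Claim \ref{mult_claim}]
By Lemma \ref{mult_lem}, it suffices to show that
$(K_{Y_z}\cdot H^{f-1})\leq 0$. This number does not depend on $z\in Z^\circ$, so
we take $z$ very general. Set $W:=g(Y_z)$. Let $D\in|mH|$ correspond to a general
member of $\dd_z$, and let $\theta$ be the log canonical threshold of $D$ at the
generic point of $W$. Then
\[
\theta\leq\frac{c}{\mult_WD}\leq\frac{\lambda}{m}<1.
\]
Near the generic point of $W$, the variety $X$ is nonsingular, $B$ is zero, and
$D\setminus W$ is nonsingular by Bertini's theorem. Hence $W$ is an lc center of
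$(X,B+\theta D)$.

We apply adjunction for an arbitrary lc center \cite[Theorem 1.2]{FH}, which
requires log canonicity only at the generic point of the center. On the
normalization $W^\nu$, it gives
\[
(K_X+B+\theta D)|_{W^\nu}\equiv K_{W^\nu}+B_W+M_W,
\]
where $B_W$ is effective and $M_W$ is the birational pushforward of a nef
divisor. Therefore
\[
(K_{Y_z}\cdot H^{f-1})=(K_{W^\nu}\cdot H^{f-1})
\leq(m\theta-r)(H^f\cdot W)\leq 0.\qedhere
\]
\end{proof}

\begin{claim}\label{coeff_claim}
Let $E$ be a $g$-exceptional prime divisor which meets $Y^\circ$. Then its
coefficient $e$ in $\Lambda_Y$ is at least $1-\eta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{coeff_claim}]
The divisor $E$ dominates $Z$. Call $y\in E$ \emph{good} if $y\in Y^\circ$, if $y$
lies on no other component of $\Sigma$, and if $\pi(y)$ is very general in the
sense of Proposition \ref{gap_prop}. The good points form the complement of
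countably many proper closed subsets of $E$.

Take a good point $y_2$, and set $x:=g(y_2)$ and $z_2:=\pi(y_2)$. Let $\Gamma$ be
an irreducible component of $E\cap g^{-1}(x)$ through $y_2$. It has positive
dimension, since $E$ is exceptional. So does $\pi(\Gamma)$, since
$y_2\in Y^\circ$.

For very general $z$, consider the closed subset
\[
T_z:=\{z'\in Z^\circ\mid Y_{z'}\subset\Bs\dd_z\}
\]
of $Z^\circ$. The point $z$ is isolated in $T_z$, because $Y_z$ is a component of
$\Bs\dd_z$. Hence a very general point $y_1\in\Gamma$ is good and satisfies
$z_1:=\pi(y_1)\notin T_{z_2}$. In particular $y_1\neq y_2$.

For $l=1,2$, let $\mathfrak b_l$ be the base ideal of $\dd_{z_l}$ and let
$D_l\in\dd_{z_l}$ be a general member. Let $N$ be the non-klt locus of
\[
\Bigl(Y,\ \Lambda_Y+\frac{\lambda}{m}(D_1+D_2)\Bigr).
\]
Since $\lambda/m<1$, Bertini's theorem on a log resolution shows that $N$ is also
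the non-klt locus of $(Y,\Lambda_Y,(\mathfrak b_1\mathfrak b_2)^{\lambda/m})$.
The divisor $(\lambda/m)D_l$ has multiplicity at least $c$ along $Y_{z_l}$, which
has codimension $c$. Thus $Y_{z_1}\cup Y_{z_2}\subset N$.

The log canonical divisor of the above pair is numerically $g$-trivial, and the
negative part of its boundary is $g$-exceptional. By the connectedness theorem
of Koll\'ar and Shokurov \cite[Theorem 5.48]{KM}, the set $N\cap g^{-1}(x)$ is
connected. It contains both $y_1$ and $y_2$.

Assume that $e<1-\eta$. Choose an open neighborhood $U\subset Y^\circ$ of $y_1$
which meets no component of $\Sigma$ other than $E$ and satisfies
\[
\pi(U)\cap(T_{z_1}\cup T_{z_2})=\{z_1\}.
\]
Let $y\in U\setminus Y_{z_1}$ and $z:=\pi(y)$. Neither $\mathfrak b_1$ nor
$\mathfrak b_2$ vanishes identically on $Y_z$. By Claim \ref{mult_claim}, the
restriction of each of them to $Y_z$ has order at most $mC$ at $y$. Moreover,
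$E|_{Y_z}$ is nonsingular. Since
\[
\max\{e,0\}+2C\lambda<1,
\]
the restriction of $(Y,\Lambda_Y,(\mathfrak b_1\mathfrak b_2)^{\lambda/m})$ to
$Y_z$ is klt at $y$. The restriction theorem for multiplier ideals gives
$y\notin N$; see \cite[\S 9.5]{Laz} for these two steps.

Thus $N\cap U\subset Y_{z_1}$. Since $g|_{Y_{z_1}}$ is quasi-finite at $y_1$, the
point $y_1$ is isolated in $N\cap g^{-1}(x)$. This contradicts connectedness.
\end{proof}

Now take $z$ very general. Let $F$ be the normalization of $g(Y_z)$ and let
$h\colon Y_z\to F$ be the induced birational morphism. Set
$\Lambda:=h_*(\Lambda_Y|_{Y_z})$. Since
$K_{Y_z}+\Lambda_Y|_{Y_z}\sim_\Q-rH$, we have
\[
K_F+\Lambda\sim_\Q-rH,\qquad h^*(K_F+\Lambda)=K_{Y_z}+\Lambda_Y|_{Y_z}.
\]
A component of $\Sigma|_{Y_z}$ which is not contracted by $h$ meets $Y^\circ$. Its
coefficient is $1$ if it comes from $B$, and lies in $[1-\eta,1]$ otherwise, by
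Claim \ref{coeff_claim}. Hence $\Lambda$ is effective with support
$h_*(\Sigma|_{Y_z})$, and $(F,\Lambda)$ is lc. This proves \eqref{fiber_prop1} and
\eqref{fiber_prop2}.

In the situation of \eqref{fiber_prop3}, we have $\Supp g^*A\subset\Sigma$, which
gives the inclusion of supports. Every lc center of $(X,B)$ lies in $\Supp A$.
Hence all coefficients of $\Lambda_Y-\delta g^*A$ are less than $1$. Restricting
to $Y_z$, we get the last assertion.
\end{proof}

\subsection{From fibers to reduced triplets}

\begin{lemma}\label{round_lem}
Let $(F_i,\Lambda_i,H_i)$ be $f$-dimensional Fano triplets with $(H_i^f)\leq v$,
whose indices $r_i$ converge to $r>0$. Assume that the nonzero coefficients of
$\Lambda_i$ are at least $1-\eta_i$, where $\eta_i\to 0$. Set
$E_i:=\lceil\Lambda_i\rceil$. Then $r\in\Q$. Moreover, for infinitely many $i$,
the pair $(F_i,E_i)$ is lc and
\[
K_{F_i}+E_i\sim_\Q-rH_i,\qquad E_i-\Lambda_i\sim_\Q(r_i-r)H_i.
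\]
\end{lemma}

\begin{proof}
\emph{Step 1.}
The divisor $H_i-(K_{F_i}+\Lambda_i)$ is ample. By effective base point freeness
for lc pairs \cite{F09} and \cite[Lemma 7.1]{F17}, there is an integer $m$,
depending only on $f$, such that $L_i:=mH_i$ is very ample. We may assume that
$\eta_i\leq 1/2$. The genus formula for a general curve section gives
\[
\tfrac12(E_i\cdot L_i^{f-1})\leq(\Lambda_i\cdot L_i^{f-1})
\leq-(K_{F_i}\cdot L_i^{f-1})\leq 2+(f-1)(L_i^f).
\]
Thus the pairs $(F_i,E_i)$, embedded by $L_i$, form a bounded family.

We stratify the base, make a finite base change, and pass to a subsequence. Then
the $(F_i,E_i)$ are fibers of one embedded family over a nonsingular irreducible
variety, and this family has a simultaneous log resolution. Let $\Sigma_j$ run
over the components of the strict transform of the boundary and of the
exceptional divisor. We may assume that each $\Sigma_j$ has irreducible fibers,
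and that it is exceptional if and only if its fibers are. We use the same
notation for its restriction to a fiber.

\emph{Step 2.}
Let $F'_i\to F_i$ be the resulting log resolution. The crepant pullback of
$K_{F_i}+\Lambda_i$ gives a relation
\begin{equation}\label{rel_i}
K+\sum_j\lambda_{ij}\Sigma_j+r_iH\equiv 0,\qquad\lambda_{ij}\leq 1,
\end{equation}
on $F'_i$. Here $H$ is $1/m$ times the hyperplane class. All classes in
\eqref{rel_i} are defined on the total space, and numerical triviality is
constant in a smooth projective family. Hence \eqref{rel_i} holds on every fiber,
for every $i$.

Fix one member $(F,E)$ of the sequence, with resolution $F'$. The class $H$ and
the exceptional divisors are linearly independent in $N^1(F')_\R$. This follows
by intersecting with $H^{f-1}$ and applying the negativity lemma. For
non-exceptional $\Sigma_j$, we have $\lambda_{ij}\to 1$. Hence the other
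$\lambda_{ij}$ converge as well, and in the limit we get
\[
K_{F'}+\Lambda'+rH\equiv 0.
\]
Here $\Lambda'=\sum\lambda_j\Sigma_j$ has coefficients at most $1$ and pushes
forward to $E$. By the same linear independence, $r$ and the $\lambda_j$ are
rational.

\emph{Step 3.}
Write $\Lambda'=\Lambda^+-\Lambda^-$, with effective divisors having no common
component. Then $\Lambda^-$ is exceptional. Choose a general effective
$G\sim_\Q rH$ such that $(F',\Lambda^++G)$ is lc. We have
\[
K_{F'}+\Lambda^++G\equiv\Lambda^-.
\]
By \cite{CKP}, if the log canonical divisor of an lc pair on a nonsingular
projective variety is numerically equivalent to an effective $\Q$-divisor, then
it is $\Q$-linearly equivalent to one. Thus $K_{F'}+\Lambda^++G\sim_\Q D\geq 0$.
Since $(D\cdot H^{f-1})=0$, the divisor $D$ is exceptional. Pushing forward, we get
$K_F+E\sim_\Q-rH$.

The pullback of $K_F+E$ differs from $K_{F'}+\Lambda'$ by a numerically trivial
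exceptional divisor, which must be zero. Hence $(F,E)$ is lc. The last formula of
the lemma follows by subtraction.
\end{proof}

\begin{proposition}\label{limit_prop}
Let $(X_i,B_i,H_i)$ be $n$-dimensional Fano triplets such that each $B_i$ is
reduced or zero. Assume that the indices $r_i$ are pairwise distinct and converge
to $r>0$.
\begin{enumerate}
\item\label{limit_prop1}
We have $r_i>r$ for $i\gg 0$, and $r\in\sR_f$ for some $1\leq f<n$.
\item\label{limit_prop2}
Assume further that each $X_i\setminus B_i$ is log-terminal, and that each
triplet with $B_i\neq 0$ is affine. Then $r\in\sA_f$ for some $1\leq f<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $r_i\neq r$ for all $i$. The number
\[
r_i(H_i^n)=-((K_{X_i}+B_i)\cdot H_i^{n-1})
\]
is an integer. Since the $r_i$ are bounded and distinct, we have
$(H_i^n)\to\infty$. We apply Proposition \ref{fiber_prop} and then Lemma
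\ref{round_lem}.

For infinitely many $i$, we obtain a Fano triplet $(F_i,E_i,H_i)$ of index $r$
such that the effective divisor $E_i-\Lambda_i$ is $\Q$-linearly equivalent to
$(r_i-r)H_i$. For these $i$, it follows that $r_i>r$ and $E_i\neq 0$. Since the
argument applies to every subsequence, we get \eqref{limit_prop1}.

For \eqref{limit_prop2}, take $A_i:=0$ if $B_i=0$. Otherwise take an effective
$A_i\sim_\Q H_i$ with support $B_i$. By Proposition \ref{fiber_prop}
\eqref{fiber_prop3}, the variety $F_i\setminus E_i$ is log-terminal. Moreover,
every component of $\Lambda_i$ with coefficient $1$ is a component of
$A_i|_{F_i}$. Thus $A_i|_{F_i}+(E_i-\Lambda_i)$ has support exactly $E_i$. This
divisor is $\Q$-linearly equivalent to a positive multiple of $H_i$, so the
triplet is affine.
\end{proof}

\subsection{From affine triplets to Fano varieties}

\begin{proposition}\label{const_prop}
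Let $(F,E,H)$ be a $d$-dimensional affine triplet of index $r$.
\begin{enumerate}
\item\label{const_prop1}
We have $er\in\Acc(\FS_{d+1}^{\lc})$ for some $e\in\Z_{>0}$. If the triplet is
proportional, then we can take $e=1$.
\item\label{const_prop2}
We have $r\in\sP_{d+1}\cap\Acc(\sP_{d+1})$.
\end{enumerate}
If $F\setminus E$ is log-terminal, then the same statements hold with $\FS_{d+1}$
and $\sP_{d+1}^{\lt}$ in place of $\FS_{d+1}^{\lc}$ and $\sP_{d+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1.}
Take an effective $A\sim_\Q H$ with support $E$. In the proportional case, take
$A$ to be a multiple of $E$. Write $m(A-H)=\ddiv\varphi$, and replace $F$ by its
normalization in $\C(F)(\varphi^{1/m})$. This cover is \'etale over $F\setminus E$,
and it is crepant when we take the reduced preimage of $E$ as the boundary.
Hence we may assume that
\[
A=\sum_jc_jE_j
\]
is a Cartier divisor linearly equivalent to $H$, where the $E_j$ are the
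components of $E$. In the proportional case, the cover has the same ramification
index along all components, so the $c_j$ are equal. Let $M$ be the least common
multiple of the $c_j$.

\emph{Step 2.}
Fix $k\geq 1$ and $\varepsilon\in\{0,1\}$. We allow $\varepsilon=1$ only when all
$c_j$ are equal. Choose distinct points $p_0,\dots,p_k\in\pr^1$, and set
\[
A':=\varepsilon p_0+M(p_1+\dots+p_k),\qquad N:=\deg A'=Mk+\varepsilon.
\]
We also write $A$ and $A'$ for their pullbacks. Let
$\mu\colon Y\to F\times\pr^1$ be the normalized blowup of the ideal
$\sO(-A)+\sO(-A')$. Write the inverse image of this ideal as $\sO_Y(-G)$. Then
$D:=A-G$ and $D':=A'-G$ are disjoint effective Cartier divisors on $Y$. Set
\[
L:=A+D'=A'+D.
\]

The fibers of $\mu$ have dimension at most one. Hence every exceptional divisor
dominates some $E_j\times\{p_i\}$. Let $u$ and $\tau$ be local equations of $E_j$
and $p_i$ at the generic point of this subvariety. There is exactly one
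exceptional divisor over that point, and it is monomial in $u$ and $\tau$.
\begin{itemize}
\item
For $i\geq 1$, the ideal is $(u^{c_j},\tau^M)$. Along the divisor we have
$\ord u=M/c_j$ and $\ord\tau=1$.
\item
For $i=0$ and $\varepsilon=1$, the ideal is $(u^M,\tau)$. Along the divisor we
have $\ord u=1$ and $\ord\tau=M$.
\end{itemize}
Let $E_Y=\sum_j E_{j,Y}$ and $F_i$ be the strict transforms of $E\times\pr^1$ and
$F\times\{p_i\}$. Then
\[
D=\sum_jc_jE_{j,Y},\qquad D'=\varepsilon F_0+M(F_1+\dots+F_k).
\]

Since $D\cap D'=\emptyset$, the system $|lL|$ is free for all $l\gg 0$. Moreover,
$L$ is big, because $2L\geq A+A'$. Thus there is a birational morphism
$g\colon Y\to X$ onto a normal projective variety with $L\sim g^*H_X$, where $H_X$
is an ample Cartier divisor. Near $D$ we have $L=A$, and near $D'$ we have $L=A'$.
Hence $g$ contracts the general fibers of $E_{j,Y}\to E_j$, and it contracts each
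component of $D'$ to a point. In particular, $D$ and $D'$ are $g$-exceptional.

\emph{Step 3.}
Let $\Phi$ be the class of a fiber of $Y\to\pr^1$, and let $\Phi_i$ be the fiber
over $p_i$. By Step 2, the reduced divisor $\Sigma:=\Supp L$ is
\[
\Sigma=E_Y+\sum_{i=1}^k\Phi_i+
\varepsilon\Bigl(\frac1M\Phi_0+\Bigl(1-\frac1M\Bigr)F_0\Bigr).
\]
Since the exceptional divisors are monomial, $(Y,\Sigma)$ is crepant to the
product of $(F,E)$ and $(\pr^1,\Supp A')$. Hence it is lc, and
\[
K_Y+\Sigma\sim_\Q-r(L-D')+(k+\varepsilon-2)\Phi.
\]

Set $\beta:=2-\varepsilon+\varepsilon/M$. Take $b\in\{0,1,2\}$ if $\varepsilon=0$,
and $b=0$ if $\varepsilon=1$. Let $\Psi$ be the sum of $b$ general fibers of
$Y\to\pr^1$. Set
\[
\Lambda:=E_Y+\Psi+\varepsilon\Bigl(1-\frac1M\Bigr)F_0-rD'-\frac{\beta-b}{N}D.
\]
Using $N\Phi\sim L-D$, we obtain
\begin{equation}\label{index_eq}
K_Y+\Lambda\sim_\Q-r_kL,\qquad r_k:=r+\frac{\beta-b}{Mk+\varepsilon}.
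\end{equation}

The divisor $B:=g_*\Lambda=g_*\Psi$ is reduced, and $B\sim_\Q(b/N)H_X$. By
\eqref{index_eq}, we have $K_X+B\sim_\Q-r_kH_X$ and $g^*(K_X+B)=K_Y+\Lambda$.
Since $\Lambda\leq\Sigma+\Psi$ and $(Y,\Sigma+\Psi)$ is lc, the triplet
$(X,B,H_X)$ is a Fano triplet of index $r_k$.

Assume that $F\setminus E$ is log-terminal. Then so is $Y\setminus\Sigma$, and
hence $(Y,\Sigma-\delta L)$ is klt for small $\delta>0$. If $b=0$, then
$\Lambda\leq\Sigma-\delta L$ for small $\delta$. If $b>0$, then $g(E_Y)\subset B$,
because $\Psi$ meets the general fibers of $E_{j,Y}\to E_j$. In this case the same
inequality holds over $X\setminus B$. In both cases $X\setminus B$ is
log-terminal.

\emph{Step 4.}
Take $\varepsilon=0$. The case $b=2$ gives a proportional triplet of index $r$.
The case $b=1$ gives proportional triplets of index $r+1/(Mk)$. This proves
\eqref{const_prop2}.

For $b=0$, we have $r(X)=e_kr_k$ with a positive integer $e_k$. These integers
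are bounded by Lemma \ref{basic_lem} \eqref{basic_lem1}. Passing to a subsequence
on which $e_k$ is constant, we get the first part of \eqref{const_prop1}.

Finally, in the proportional case take $\varepsilon=1$ and $b=0$. Over a general
point of $E_j\times\{p_0\}$, the blowup of $(u^M,\tau)$ is already normal. Its
fiber $\gamma\simeq\pr^1$ satisfies $(L\cdot\gamma)=(-G\cdot\gamma)=1$. Hence $H_X$
is numerically primitive, and $r(X)=r_k$. These numbers strictly decrease to $r$.
\end{proof}

\subsection{Reduced boundaries and standard coefficients}

\begin{proposition}\label{cone_prop}
For $d\geq 1$, we have $\sP_d=\sR_d=\sS_{d-1}$ and
$\sS_{d-1}^{\lt}\subset\sP_d^{\lt}$.
\end{proposition}

\begin{proof}
We first show that a $d$-dimensional Fano triplet $(V,B,H)$ with standard
coefficients and $\lfloor B\rfloor\neq 0$ has its index in $\sS_{d-1}$. If $d=1$,
then $V\simeq\pr^1$ and $B$ has at most two components, so $-\deg(K_V+B)$ is a
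unit fraction. If $d\geq 2$, we apply adjunction to the normalization of a
component of $\lfloor B\rfloor$. The resulting pair is lc and has standard
coefficients (see \cite[Lemma 4.1]{HMX}). In particular $\sR_d\subset\sS_{d-1}$.

We prove $\sS_{d-1}\subset\sP_d$ by induction on $d$. The case $d=1$ is clear. Let
$(V,B,H)$ be a Fano triplet of dimension $d-1\geq 1$ and index $r$, with standard
coefficients. If $\lfloor B\rfloor\neq 0$, then
\[
r\in\sS_{d-2}\subset\sP_{d-1}\subset\sP_d
\]
by the first paragraph, induction and Proposition \ref{const_prop}
\eqref{const_prop2}.

Hence we may assume that $B=\sum(1-1/m_i)B_i$ with $m_i\in\Z_{>0}$. Let
$p\colon P\to V$ be the projective bundle of $\sO_V\oplus\sO_V(H)$. It has
disjoint sections $S_0$ and $S_\infty\sim S_0+p^*H$, and
\[
K_P+p^*B+S_\infty+(1-r)S_0\sim_\Q-rS_\infty.
\]
Contracting $S_0$, we get the projective cone $C$ over $(V,H)$. Let $B_C$ be the
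cone over $B$, and keep the name $S_\infty$ for the image of this section. By the
displayed formula, $(C,B_C+S_\infty,S_\infty)$ is a Fano triplet of index $r$. If
$(V,B)$ is klt, then the pair is klt outside $S_\infty$.

Write $m(K_C+B_C+(1+r)S_\infty)=\ddiv\varphi$. Let $\nu\colon F\to C$ be the
normalization in $\C(C)(\varphi^{1/m})$. Its ramification index over a prime
divisor is the denominator of the coefficient of that divisor in
$\frac1m\ddiv\varphi$. This index is $m_i$ over the cone over $B_i$, and it is $1$
over every other prime divisor different from $S_\infty$. Hence
\[
\nu^*(K_C+B_C+S_\infty)=K_F+E,
\]
where $E$ is the reduced preimage of $S_\infty$. Moreover, $\nu^*S_\infty$ is a
multiple of $E$. Thus $(F,E,\nu^*S_\infty)$ is a proportional triplet of index
$r$. Its interior is log-terminal if $(V,B)$ is klt, which proves the last
inclusion.
\end{proof}

\section{Determination of the accumulation points}\label{main_section}

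\begin{thm}\label{mainthm1}
For $n\geq 2$ and $1\leq k\leq n$, we have
\[
\Acc^k(\FS_n^{\lc})=\{0\}\cup\sS_{n-k-1}.
\]
\end{thm}

\begin{thm}\label{mainthm2}
Let $n\geq 2$.
\begin{enumerate}
\item\label{mainthm21}
We have
$\{0\}\cup\sP_{n-1}^{\lt}\subset\Acc(\FS_n)\subset\{0\}\cup\sA_{n-1}$, and
\[
\{s/e\mid s\in\Acc(\FS_n),\ e\in\Z_{>0}\}=\{0\}\cup\sA_{n-1}.
\]
\item\label{mainthm22}
For $2\leq k\leq n$, we have $\Acc^k(\FS_n)=\{0\}\cup\sA_{n-k}$.
\end{enumerate}
\end{thm}

We prove the two theorems in turn. By Propositions \ref{const_prop} and
\ref{cone_prop}, the sets $\sR_d$ and $\sA_d$ increase with $d$. For $d\geq 1$, the
sets $\sP_d$ and $\sP_d^{\lt}$ contain $\sS_0$, and hence accumulate at $0$.

\subsection{The log canonical case}

Proposition \ref{limit_prop} \eqref{limit_prop1} shows that $\Acc(\FS_d^{\lc})$ and
$\Acc(\sR_d)$ are contained in $\{0\}\cup\sR_{d-1}$ for every $d\geq 1$.

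Let $d\geq 2$. Every element of $\sR_{d-1}$ is the index of a proportional
triplet, by Proposition \ref{cone_prop}. Hence it lies in both
$\Acc(\FS_d^{\lc})$ and $\Acc(\sR_d)$, by Proposition \ref{const_prop}. Since a set
of accumulation points is closed, $0$ lies in both as well. Therefore
\begin{align}
\Acc(\FS_n^{\lc})&=\{0\}\cup\sR_{n-1}\qquad(n\geq 2),\notag\\
\Acc(\sR_d)&=\{0\}\cup\sR_{d-1}\qquad(d\geq 1).\label{R_eq}
\end{align}
Theorem \ref{mainthm1} follows by iteration, since $\sR_d=\sS_{d-1}$ for
$d\geq 0$.

\subsection{The log-terminal case}

The upper bound for $\Acc(\FS_n)$ in Theorem \ref{mainthm2} \eqref{mainthm21}
follows from Proposition \ref{limit_prop} \eqref{limit_prop2}. The lower bound
follows from Proposition \ref{const_prop} \eqref{const_prop1}. The same
proposition shows that every element of $\sA_{n-1}$ has a positive integer
multiple in $\Acc(\FS_n)$. Since $\sA_{n-1}$ is closed under division by positive
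integers, we get \eqref{mainthm21}.

For $d\geq 1$, Proposition \ref{const_prop} \eqref{const_prop2} and Proposition
\ref{limit_prop} \eqref{limit_prop2} give
\[
\{0\}\cup\sA_{d-1}\subset\Acc(\sP_d^{\lt})\subset\Acc(\sA_d)\subset
\{0\}\cup\sA_{d-1}.
\]
Thus the two bounds in \eqref{mainthm21} have the same set of accumulation
points, namely $\{0\}\cup\sA_{n-2}$. Iterating, we obtain \eqref{mainthm22}.
\qed

\section{Some consequences}\label{str_section}

\subsection{Explicit accumulation points}

\begin{corollary}\label{explicit_cor}
Let $n\geq 2$, and let $S$ be either $\FS_n$ or $\FS_n^{\lc}$.
\begin{enumerate}
\item\label{explicit_cor1}
For $1\leq k<n$, we have
$\{0\}\cup\sS_{n-k-1}^{\lt}\subset\Acc^k(S)\subset\{0\}\cup\sS_{n-k-1}$. In
particular, $\FS_{n-2}\subset\Acc(\FS_n)$ for $n\geq 3$.
\item\label{explicit_cor2}
For $1\leq k\leq n$, the set $\Acc^k(S)$ contains every sum of $n-k$ unit
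fractions, and its maximum is $n-k$.
\item\label{explicit_cor3}
If $1\leq k\leq n$ and $k\geq n-2$, then $\Acc^k(S)$ consists of $0$ and these
sums.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion \eqref{explicit_cor1} follows from the main theorems and Proposition
\ref{cone_prop}. The main theorems also give $\Acc^n(S)=\{0\}$. Thus the cases
$k\geq n-1$ of \eqref{explicit_cor2} and \eqref{explicit_cor3} are clear. Assume
that $d:=n-k-1\geq 1$.

Let $L_0,\dots,L_d$ be the coordinate hyperplanes of $\pr^d$. The triplet
$(\pr^d,\sum(1-1/a_j)L_j,L_0)$ is klt and has index $\sum 1/a_j$. Together with
Lemma \ref{basic_lem} \eqref{basic_lem1}, this proves \eqref{explicit_cor2}.

For \eqref{explicit_cor3}, let $B$ be a boundary on $\pr^1$ with standard
coefficients and $\deg B<2$. If $B$ has at most two components, then $2-\deg B$ is
a sum of one or two unit fractions. Otherwise it has three components, with
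denominators $(2,2,a)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Then $2-\deg B$ is $1/a$,
$1/6$, $1/12$ or $1/30$. Since $1/a=1/(2a)+1/(2a)$, every element of $\sS_1$ is a
sum of two unit fractions.
\end{proof}

Formula \eqref{R_eq} and Proposition \ref{cone_prop} also give the counterpart,
for Fano pairs with standard coefficients, of \cite[Theorem 1.11]{HMX}.

\begin{corollary}
For $d\geq 1$, we have $\Acc(\sS_d)=\{0\}\cup\sS_{d-1}$. In particular,
$\{0\}\cup\sS_d$ is a closed set of rational numbers.
\end{corollary}

\subsection{The order type}

\begin{corollary}
For $n\geq 2$, the sets $\FS_n$ and $\FS_n^{\lc}$ are well-ordered by $>$, with
order type $\omega^n$.
\end{corollary}

\begin{proof}
Let $S$ be one of the two sets. It is bounded by Lemma \ref{basic_lem}. By
Proposition \ref{limit_prop} \eqref{limit_prop1}, it contains no strictly
increasing infinite sequence. The same is then true for its closure
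$\overline S$.

Thus the compact set $\overline S$, ordered by $>$, is order-isomorphic and
homeomorphic to an ordinal $\alpha+1$. The point $0$ corresponds to $\alpha$. The
$n$-th derived set of $\alpha+1$ consists of the nonzero multiples of $\omega^n$
which are at most $\alpha$. Since $\Acc^n(S)=\{0\}$, we get $\alpha=\omega^n$.

The set $S$ omits $0$ and contains every isolated point of $\overline S$. Hence it
corresponds to a subset of $\omega^n$ containing all successor ordinals. Such a
subset has order type $\omega^n$.
\end{proof}

\end{document}
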